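\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the expansion for longest increasing subsequences]
{A short proof of the asymptotic expansion of the length distribution
of longest increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
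Bornemann refined the Baik--Deift--Johansson limit law for longest increasing
subsequences to an asymptotic expansion in powers of $n^{-1/3}$, assuming a
hypothesis on the complex zeros of the Poissonized distribution. We give a short
proof of that expansion, including the formulae for the first three correction
terms, which needs no such hypothesis. After a Cayley transform, the Poissonized
distribution and the Tracy--Widom distribution $F$ are given by the same series of
Cauchy determinants, with different scalar weights. The expansion then follows
from Taylor's theorem for the weight. An integration by parts evaluates the
correction terms. It also shows that, to all orders, they are linear combinations
of derivatives of $F$ over $\Q[t]$, as Bornemann conjectured.
\end{abstract}
\keywords{random permutations, Tracy--Widom distribution, finite-size corrections,
de-Poissonization}
\subjclass[2020]{05A16, 60B20, 41A60}

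\maketitle

\section{Introduction}

Let $L_n$ be the maximal length of an increasing subsequence in a uniformly random
permutation of $\{1,\ldots,n\}$. We are concerned with the probability
$\prob(L_n\leq l)$ when $n$ is large and the integer $l$ is such that
\[
t_l(n):=\frac{l-2\sqrt n}{n^{1/6}}
\]
stays bounded. Bornemann \cite[Thm.~5.1]{B24} expanded this probability to all
orders in $n^{-1/3}$. The purpose of this paper is to give a simpler proof of his
theorem.

\subsection*{Prior work}

\subsubsection*{The limit law}
Baik, Deift and Johansson \cite{BDJ} proved that
$\prob(L_n\leq l)=F(t_l(n))+o(1)$, where
\begin{equation}\label{eq:TW}
F(t)=\det(I-A_t^2)\big|_{L^2(0,\infty)},\qquad A_t(x,y)=\Ai(t+x+y),
\end{equation}
is the GUE Tracy--Widom distribution \cite{TW}. Up to a translation by $t$, the
kernel of $A_t^2$ is the Airy kernel.

\subsubsection*{Poissonization}
There are two classical exact formulae for the entire function
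\[
P(z;l):=e^{-z}\sum_{n=0}^\infty\prob(L_n\leq l)\frac{z^n}{n!}.
\]
The first is Gessel's Toeplitz determinant \cite{Gessel}, written as an integral
against normalized Haar measure (Rains \cite{Rains}):
\begin{equation}\label{eq:Gessel}
e^{s^2}P(s^2;l)=\int_{U(l)}e^{2s\Re\tr U}\,dU.
\end{equation}
The second is the determinant of the discrete Bessel kernel, due to Borodin,
Okounkov and Olshanski \cite{BOO} and to Johansson \cite{J01}:
\begin{equation}\label{eq:BOO}
P(s^2;l)=\det(I-B^2)\big|_{\ell^2(\{0,1,\ldots\})},\qquad
B(j,k)=J_{l+j+k+1}(2s).
\end{equation}
Both hold for all $s\in\C$, because both sides are entire; for \eqref{eq:BOO} use
$|J_k(2s)|\leq|s|^ke^{|s|^2}/k!$. These two identities are the only facts about
$L_n$ that we import.

\subsubsection*{De-Poissonization}
Jacquet and Szpankowski \cite{JS} developed the method of recovering a sequence
from its Poisson generating function by Cauchy's formula and a Taylor expansion at
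$z=n$. It requires a bound in the complex plane. Since $\Re\tr U$ is real and
$P(r;l)\leq1$ for $r\geq0$, the integral \eqref{eq:Gessel} has modulus at most
$e^{(\Re s)^2}$. For $z=s^2$ we have $(\Re s)^2=(|z|+\Re z)/2$, and hence
\begin{equation}\label{eq:bound}
|P(z;l)|\leq e^{(|z|-\Re z)/2}\qquad(z\in\C).
\end{equation}
This bound appears, with the same proof, in Xia's work \cite[\S2]{Xia} on the
log-concavity of the length distribution. Xia also works with \eqref{eq:BOO} at
complex $s$ and extracts coefficients on the circle $|z|=n$, as we will do.

\subsubsection*{Expansions}
The first correction to the Poissonized limit law is due to Baik and Jenkins
\cite{BJ}; see also Forrester and Mays \cite{FM}. Bornemann's theorem states that
\begin{equation}\label{eq:intro}
\prob(L_n\leq l)=F(t)+\sum_{j=1}^mF_j^D(t)\,n^{-j/3}+O(n^{-(m+1)/3}),
\qquad t=t_l(n),
\end{equation}
and gives $F_1^D$, $F_2^D$, $F_3^D$ explicitly. Its proof has four stages.
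\begin{itemize}
\item The continuous Bessel kernel is expanded by means of Olver's uniform
asymptotics. This needs a divisibility property of certain polynomials, checked by
computer up to order $100$ in \cite{B24} and established in general by Yao and
Zhang \cite{YZ} through a Riemann--Hilbert analysis.
\item The kernel expansion is lifted to trace norm, and then to a differentiable
expansion of the Fredholm determinant.
\item The resulting traces of resolvents are converted into derivatives of $F$, one
order at a time. This uses Painlev\'e~II, the table of Shinault and Tracy
\cite{ST}, and computer algebra.
\item The growth conditions of \cite{JS} are derived from Hayman's estimates for
entire functions of genus zero. Here an unproved \emph{tameness hypothesis} on the
zeros of $P(z;l)$ is assumed.
\end{itemize}
Later work on other soft-edge expansions \cite{B26,LMZ} also proceeds from kernel
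expansions to traces of resolvents.

\subsection*{The contribution of the paper}
We prove \eqref{eq:intro} unconditionally, together with the three explicit terms
(Thm.~\ref{thm:main}). We expand neither a kernel nor a resolvent, and we use no
asymptotic result other than Stirling's formula. Two observations make this
possible.

First, the determinants \eqref{eq:TW} and \eqref{eq:BOO} are values of one and the
same functional $\T(\nu)$ of a complex measure $\nu$ on a half-plane, and $\T$ is
locally Lipschitz in total variation. So it suffices to expand the density of
$\nu$, which is an elementary function. Complex intensities cause no extra work,
and for this reason the crude bound \eqref{eq:bound} is enough to de-Poissonize.

Second, every expansion term is obtained by inserting a polynomial in power sums
into the series for $F$. Integration by parts removes all power sums except the
first, which acts as $-d/dt$. This yields the explicit terms by a calculation that
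can be done by hand. It also proves the conjecture made in \cite[\S1]{B24} that
\emph{every} $F_j^D$ is a linear combination of $F',F'',\ldots$ with coefficients in
$\Q[t]$. We are not aware of an earlier proof of that conjecture.

The tools themselves are known. The Cayley transform is the classical link between
Hankel matrices and Hankel integral operators \cite[Chap.~1]{Peller}. Series of
Cauchy determinants are common in the study of KPZ models; see, e.g., \cite{Liu}.
The integration by parts is the standard derivation of the Virasoro constraints for
matrix integrals (cf.~\cite{AvM}), applied to charges of both signs as in
supermatrix models \cite{AGM}. Virasoro constraints for the Airy determinant, in a
different form, go back to Adler, Shiota and van Moerbeke \cite{ASvM}.

\subsection*{Organization of the paper}
Sect.~\ref{sect:series} introduces $\T$ and carries out the integration by parts.
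Sect.~\ref{sect:poisson} expands $P(z;l)$ on the disc $|z-n|\leq n^{2/3}$. The main
theorem is stated and proved in Sect.~\ref{sect:main}.

\section{Series of Cauchy Determinants}\label{sect:series}

\subsection{Fredholm determinants}
Let $\nu$ be a complex measure on the half-plane $\Re a\geq1$, with total variation
$\|\nu\|$. We put
\begin{equation}\label{eq:T}
\T(\nu):=\sum_{k=0}^\infty\frac{(-1)^k}{k!^2}\int\Delta_k^2\,d\nu^{\otimes2k},
\qquad\Delta_k:=\det\Big(\frac1{a_i+b_j}\Big)_{i,j=1}^k,
\end{equation}
where the integration variables are $a_1,\ldots,a_k,b_1,\ldots,b_k$ and the term
$k=0$ is $1$. Hadamard's inequality gives $|\Delta_k|^2\leq(k/4)^k\leq k!$, so the
$k$th term is bounded by $\|\nu\|^{2k}/k!$. If $\|\nu\|,\|\tilde\nu\|\leq K$, then
$\|\nu^{\otimes2k}-\tilde\nu^{\otimes2k}\|\leq2kK^{2k-1}\|\nu-\tilde\nu\|$, and
summing over $k$ gives
\begin{equation}\label{eq:Lip}
|\T(\nu)-\T(\tilde\nu)|\leq2Ke^{K^2}\|\nu-\tilde\nu\|.
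\end{equation}

\begin{lemma}\label{lem:det}
Let $a\mapsto v_a$ be a bounded continuous map from the support of $\nu$ to an
$L^2$ space such that the bilinear pairing $(f,g)=\int fg$ satisfies
$(v_a,v_b)=1/(a+b)$. Then the operator $H$ with kernel
$\int v_a(x)v_a(y)\,d\nu(a)$ is trace class and $\det(I-H^2)=\T(\nu)$.
\end{lemma}

\begin{proof}
The integral $H=\int v_a\otimes v_a\,d\nu(a)$ converges in trace norm. Write
$v_{\mathbf a}=v_{a_1}\wedge\cdots\wedge v_{a_k}$, so that
$(v_{\mathbf a},v_{\mathbf b})=\Delta_k$. Antisymmetrizing in $a_1,\ldots,a_k$ gives
\[
Hf_1\wedge\cdots\wedge Hf_k
=\int v_{\mathbf a}\prod_{i=1}^k(v_{a_i},f_i)\,d\nu^{\otimes k}
=\frac1{k!}\int v_{\mathbf a}\,(v_{\mathbf a},f_1\wedge\cdots\wedge f_k)\,
d\nu^{\otimes k}.
\]
Hence $\tr\big((\Lambda^kH)^2\big)=k!^{-2}\int\Delta_k^2\,d\nu^{\otimes2k}$. Insert
this into $\det(I-H^2)=\sum_k(-1)^k\tr\Lambda^k(H^2)$.
\end{proof}

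Let $\Gamma$ be the contour formed by the two rays $1+\rho e^{\pm i\pi/3}$,
$\rho\geq0$, oriented upwards. Along $\Gamma$ we have $\Re a^3\sim-|a|^3$ as
$a\to\infty$. Define the measure
\[
d\nu_t(a):=e^{a^3/3-ta}\,\frac{da}{2\pi i}\qquad(a\in\Gamma).
\]
Airy's integral reads $\Ai(t+x+y)=\int e^{-ax}e^{-ay}\,d\nu_t(a)$. So
\eqref{eq:TW} and Lemma~\ref{lem:det}, with $v_a(x)=e^{-ax}$, show that
\begin{equation}\label{eq:FT}
F(t)=\T(\nu_t).
\end{equation}

\subsection{Power sums and integration by parts}
In the $k$th term of \eqref{eq:T} consider the power sums
\[
p_j:=\sum_{i=1}^k\big(a_i^j-(-b_i)^j\big)\qquad(j\geq0),
\]
noting that $p_0=0$. We assign to $p_j$ the \emph{weight} $j$. For a polynomial
$Q\in\Q[t][p_1,p_2,\ldots]$ we define the function of $t$
\[
\av{Q}:=\sum_{k=0}^\infty\frac{(-1)^k}{k!^2}\int Q\,\Delta_k^2\,d\nu_t^{\otimes2k}.
\]
A monomial of weight $d$ is bounded by $\prod_i(1+|a_i|)^d(1+|b_i|)^d$, and these
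factors can be absorbed into the measure. The series therefore converges absolutely
and locally uniformly in $t\in\C$, and $\av{Q}$ is entire. The density of
$\nu_t^{\otimes2k}$ is a constant multiple of $e^{p_3/3-tp_1}$. Together with
\eqref{eq:FT} this gives, for $Q$ not involving $t$,
\begin{equation}\label{eq:p1}
\av{1}=F,\qquad\av{p_1Q}=-\av{Q}'.
\end{equation}

\begin{lemma}\label{lem:parts}
For every integer $r\geq-1$ and every polynomial $Q$,
\begin{equation}\label{eq:parts}
\av{p_{r+3}Q}=\Big\langle\Big(tp_{r+1}-\sum_{j=0}^rp_jp_{r-j}\Big)Q
-\sum_{j\geq1}j\,p_{j+r}\frac{\partial Q}{\partial p_j}\Big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We prove the identity for each $k$ separately. For $k=0$ all $p_j$ vanish, and so
do both sides. For $k\geq1$ list the variables $a_i$ and $-b_i$ as
$x_1,\ldots,x_{2k}$, with signs $\epsilon_\alpha=1$ for the former and
$\epsilon_\alpha=-1$ for the latter. Then
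$p_j=\sum_\alpha\epsilon_\alpha x_\alpha^j$, and Cauchy's determinant formula gives
\[
\omega:=\Delta_k^2\,e^{p_3/3-tp_1}
=e^{p_3/3-tp_1}\prod_{\alpha<\beta}(x_\alpha-x_\beta)^{2\epsilon_\alpha\epsilon_\beta}.
\]
This function is holomorphic near the contours and decays superexponentially along
them. Thus $\sum_\alpha\partial_{x_\alpha}(x_\alpha^{r+1}\omega Q)$ has integral
zero. We divide this expression by $\omega$ and use the product rule. The
derivatives of the factors $x_\alpha^{r+1}$ and of the product over $\alpha<\beta$
contribute $Q$ times
\[
\sum_\alpha(r+1)x_\alpha^r+\sum_{\alpha\neq\beta}\epsilon_\alpha\epsilon_\beta
\frac{x_\alpha^{r+1}-x_\beta^{r+1}}{x_\alpha-x_\beta}
=\sum_{\alpha,\beta}\epsilon_\alpha\epsilon_\beta\sum_{j=0}^rx_\alpha^jx_\beta^{r-j}
=\sum_{j=0}^rp_jp_{r-j}.
\]
The vector field $\sum_\alpha x_\alpha^{r+1}\partial_{x_\alpha}$ maps $p_j$ to
$jp_{j+r}$. So the exponential contributes $(p_{r+3}-tp_{r+1})Q$, and the factor $Q$
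contributes $\sum_jjp_{j+r}\,\partial Q/\partial p_j$.
\end{proof}

\begin{corollary}\label{cor:linear}
If $Q$ vanishes at $p_1=p_2=\cdots=0$, then $\av{Q}$ is a finite linear combination
of $F',F'',\ldots$ with coefficients in $\Q[t]$.
\end{corollary}

\begin{proof}
If a monomial contains some $p_j$ with $j\geq2$, then \eqref{eq:parts} replaces it
by a $\Q[t]$-linear combination of monomials of smaller, but still positive, weight.
By induction we are left with the terms $\av{p_1^j}=(-1)^jF^{(j)}$, $j\geq1$.
\end{proof}

\section{Expansion of the Poissonized Distribution at Complex Intensities}
\label{sect:poisson}

From now on we fix real numbers $t_0<t_1$ and write
\[
t=t_l(n),\qquad h=n^{-1/3},\qquad z=n(1+hw).
\]
For $|hw|<1$ we have $\sqrt z=\sqrt n\,(1+h\sigma/2)$, where
\begin{equation}\label{eq:sigma}
\sigma=\sigma(h,w):=\frac{2w}{1+\sqrt{1+hw}}=w-\frac{hw^2}4+\frac{h^2w^3}8-\cdots.
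\end{equation}
Regarding $h$ and $w$ as indeterminates, we introduce the formal power series
\begin{equation}\label{eq:XY}
X:=\sum_{j\geq1}\Big(\frac h4\Big)^j
\Big(\frac{j+1}{2j+3}\,p_{2j+3}-\frac t{2j+1}\,p_{2j+1}\Big),\qquad
Y:=\sum_{j\geq0}\Big(\frac h4\Big)^jp_{2j+1},
\end{equation}
and define polynomials $Q_{ij}\in\Q[t][p_1,p_3,\ldots]$ by
\[
e^{X+\sigma Y}=\sum_{i,j\geq0}Q_{ij}\,h^iw^j.
\]

\begin{theorem}\label{thm:poisson}
For each fixed integer $N\geq1$ we have, as $n\to\infty$,
\begin{equation}\label{eq:poisson}
P(z;l)=\sum_{i+j<N}\av{Q_{ij}}\,h^iw^j+O\big((h+|w|)^N\big),
\end{equation}
uniformly for $t_0\leq t\leq t_1$ and complex $w$ with $|w|\leq1$.
\end{theorem}

\begin{proof}
Throughout, $n$ is large, and $C,c>0$ and all implied constants depend only on
$N,t_0,t_1$. Put $\delta=\sqrt h/2$ and $s=\sqrt z$, so that
\[
s=\frac1{8\delta^3}+\frac\sigma{4\delta},\qquad
l=\frac1{4\delta^3}+\frac t{2\delta}.
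\]

\emph{The Cayley transform.}
The map
\[
\zeta=\zeta(a):=\frac{1+\delta a}{1-\delta a}
\]
takes the half-plane $\Re a>0$ to the exterior of the unit circle, and the disc
$|\delta a|<1$ to the half-plane $\Re\zeta>0$. Let $\Gamma'$ be the part of $\Gamma$
where $|\delta a|\leq1/3$. Its end points $a_\pm$ have images $Re^{\pm i\phi_0}$
with $0<\phi_0<\pi/2$. Let $\Gamma''$ be the preimage of the circular arc
\[
\zeta=Re^{i\phi},\qquad\phi_0\leq\phi\leq2\pi-\phi_0.
\]
The image of $\Gamma'\cup\Gamma''$ winds once counterclockwise around $\zeta=0$. As
$n\to\infty$ we have $\delta a_\pm\to e^{\pm i\pi/3}/3$, so $R$ tends to a finite
limit greater than $1$. Hence $\delta\Gamma''$ has bounded length and stays in a
fixed compact subset of the open right half-plane. In particular, $\Re a\geq1$ on
$\Gamma''$.

For $a$ on this contour put
$v_a(j)=\sqrt{2\delta}\,(1-\delta a)^{-1}\zeta(a)^{-j-1}$, $j\geq0$. Then
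\[
\sum_{j\geq0}v_a(j)v_b(j)
=\frac{2\delta}{(1+\delta a)(1+\delta b)-(1-\delta a)(1-\delta b)}=\frac1{a+b}.
\]
Since $d\zeta=2\delta(1-\delta a)^{-2}\,da$, the generating function of the Bessel
functions gives
\[
J_{l+j+k+1}(2s)=\oint e^{s(\zeta-1/\zeta)}\zeta^{-l-j-k-2}\,\frac{d\zeta}{2\pi i}
=\int v_a(j)v_a(k)\,d\nu(a),
\]
where
\[
d\nu(a):=e^V\frac{da}{2\pi i}\quad\text{on }\Gamma'\cup\Gamma'',\qquad
V:=s(\zeta-\zeta^{-1})-l\log\zeta.
\]
By \eqref{eq:BOO} and Lemma~\ref{lem:det} we obtain the exact formula
\begin{equation}\label{eq:PT}
P(z;l)=\T(\nu).
\end{equation}

\emph{Expansion of the measure.}
For $|\delta a|<1$ we insert the power series of
$\zeta-\zeta^{-1}=4\delta a/(1-\delta^2a^2)$ and of
$\log\zeta=2\operatorname{artanh}(\delta a)$. This gives
\begin{equation}\label{eq:V}
V=V(a;h,w)=\sum_{j\geq0}\Big(\frac{ha^2}4\Big)^j
\Big(\frac{j+1}{2j+3}\,a^3-\frac{ta}{2j+1}+\sigma(h,w)\,a\Big).
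\end{equation}
Keeping $t$ fixed, let $V_\lambda=V(a;\lambda h,\lambda w)$ for $0\leq\lambda\leq1$,
so that $V_0=a^3/3-ta$ and $V_1=V$. On $\Gamma'$ we have $|ha^2/4|\leq1/9$, and
therefore
\begin{equation}\label{eq:decay}
\Re V_\lambda\leq\tfrac13\Re a^3+\tfrac1{16}|a|^3+O(|a|)\leq C-\tfrac14|a|^3.
\end{equation}
The function $\sigma$ is analytic near $\{|h|\leq1/2,\ |w|\leq1\}$, and $|a|\geq1$.
So \eqref{eq:V} also gives
$\partial_\lambda^jV_\lambda=O\big((h+|w|)^j|a|^{2j+3}\big)$ on $\Gamma'$ for
$1\leq j\leq N$. Taylor's theorem for $\lambda\mapsto e^{V_\lambda}$ now yields
\[
e^V=q\,e^{V_0}+O\big((h+|w|)^N|a|^{5N}e^{-|a|^3/4}\big)\qquad(a\in\Gamma'),
\]
where the polynomial $q\in\Q[t,a,h,w]$ consists of the terms of total degree less
than $N$ in the expansion of $e^{V-V_0}$ in $h$ and $w$.

The remaining parts of the two contours are negligible. On $\Gamma\setminus\Gamma'$
we have $|a|^3\geq c\sqrt n$, so $q\nu_t$ has total variation $O(e^{-c\sqrt n})$
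there. On $\Gamma''$, because $s=\sqrt n+O(n^{1/6})$,
\[
\Re V=\sqrt n\,(R-R^{-1})\cos\phi-l\log R+O(n^{1/6}).
\]
The main term is largest at the end points. With \eqref{eq:decay} it follows that
$\Re V\leq\Re V(a_+)+O(n^{1/6})\leq-c\sqrt n$ on $\Gamma''$, an arc of length
$O(n^{1/6})$. Altogether,
\begin{equation}\label{eq:TV}
\|\nu-q\nu_t\|=O\big((h+|w|)^N\big).
\end{equation}

\emph{Expansion of the determinant.}
Since $\|q\nu_t\|=O(1)$, we conclude from \eqref{eq:Lip}, \eqref{eq:PT} and
\eqref{eq:TV} that
\[
P(z;l)=\T(q\nu_t)+O\big((h+|w|)^N\big).
\]
The series $\T(q\nu_t)$ converges locally uniformly in $(t,h,w)\in\C^3$. It is thus
an entire function whose Taylor coefficients in $h$ and $w$ can be computed term by
term. Its $k$th integrand is that of $\T(\nu_t)$ multiplied by
$\prod_iq(a_i)q(b_i)$. In total degree less than $N$ this product agrees with
\[
\exp\sum_{i=1}^k\big((V-V_0)(a_i)+(V-V_0)(b_i)\big)=e^{X+\sigma Y},
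\]
because only odd powers of $a$ occur in \eqref{eq:V}. So the sum in
\eqref{eq:poisson} is the Taylor polynomial of $\T(q\nu_t)$, and the remainder is
$O((h+|w|)^N)$ uniformly for bounded $t$, $h$ and $w$.
\end{proof}

\section{De-Poissonization and the Main Theorem}\label{sect:main}

\begin{theorem}\label{thm:main}
There are smooth functions $F_1^D,F_2^D,\ldots$ such that, for any real $t_0<t_1$
and any fixed integer $m\geq0$,
\begin{equation}\label{eq:main}
\prob(L_n\leq l)=F(t)+\sum_{j=1}^mF_j^D(t)\,n^{-j/3}+O(n^{-(m+1)/3}),
\qquad t=t_l(n),
\end{equation}
uniformly as $n,l\to\infty$ with $t_0\leq t_l(n)\leq t_1$. Each $F_j^D$ is a finite
linear combination of $F',F'',\ldots$ with coefficients in $\Q[t]$. In particular,
\begin{subequations}\label{eq:FD}
\begin{align}
F_1^D&=-\frac{t^2}{60}F'-\frac35F'',\\[1mm]
F_2^D&=\Big(-\frac{139}{350}+\frac{2t^3}{1575}\Big)F'
+\Big(-\frac{43t}{350}+\frac{t^4}{7200}\Big)F''
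+\frac{t^2}{100}F'''+\frac9{50}F^{(4)},\\[1mm]
F_3^D&=-\Big(\frac{562t}{7875}+\frac{41t^4}{283500}\Big)F'
+\Big(\frac{t^2}{300}-\frac{t^5}{47250}\Big)F''\\*
&\qquad+\Big(\frac{5137}{15750}+\frac{9t^3}{7000}-\frac{t^6}{1296000}\Big)F'''
+\Big(\frac{129t}{1750}-\frac{t^4}{12000}\Big)F^{(4)}\notag\\*
&\qquad-\frac{3t^2}{1000}F^{(5)}-\frac9{250}F^{(6)}.\notag
\end{align}
\end{subequations}
\end{theorem}

\subsection{Proof of the expansion to all orders}
By Cauchy's formula,
\[
\prob(L_n\leq l)=\int P(z;l)\,d\mu,\qquad
d\mu:=\frac{n!}{2\pi i}\,\frac{e^z\,dz}{z^{n+1}}\quad\text{on }|z|=n.
\]
Write $z=ne^{i\theta}$ with $|\theta|\leq\pi$, and put $\xi=\sqrt n\,\theta$. Then
\[
|w|=\frac{|e^{i\theta}-1|}h\leq\sqrt h\,|\xi|,\qquad
n-\Re z\geq\frac{2\xi^2}{\pi^2},\qquad
|d\mu|\leq Ce^{-(n-\Re z)}\,d\xi,
\]
the last by Stirling's formula. Take $N=2m+2$ and denote the sum in
\eqref{eq:poisson} by $S$. On the whole circle we have
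\[
|P(z;l)-S|\leq C(h+|w|)^Ne^{(n-\Re z)/2}.
\]
Indeed, for $|w|\leq1$ this follows from Thm.~\ref{thm:poisson}, and for $|w|\geq1$
from \eqref{eq:bound} and $S=O(|w|^N)$. Integrating, we get
\begin{equation}\label{eq:depoisson}
\Big|\prob(L_n\leq l)-\int S\,d\mu\Big|
\leq Ch^{N/2}\int_{-\infty}^\infty(1+|\xi|)^Ne^{-\xi^2/\pi^2}\,d\xi=O(h^{m+1}).
\end{equation}

It remains to integrate the powers of $w=h^2(z-n)$. By Cauchy's formula again,
\begin{equation}\label{eq:M}
M(y):=\int e^{yw}\,d\mu=e^{-nh^2y}(1+h^2y)^n
=\exp\sum_{k\geq2}\frac{(-1)^{k-1}}k\,h^{2k-3}y^k
\end{equation}
for small $y$. Since $2k-3\geq k/2$ for $k\geq2$, the moment
$\int w^j\,d\mu=M^{(j)}(0)$ is a polynomial in $\Q[h]$ that is divisible by
$h^{\lceil j/2\rceil}$. The linear map
\[
\E\colon h^iw^j\mapsto h^iM^{(j)}(0)
\]
therefore extends to formal power series in $h$ and $w$, and it sends the terms with
$i+j\geq N$ to multiples of $h^{m+1}$. Hence \eqref{eq:depoisson} proves
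\eqref{eq:main}, with coefficients defined by the identity of formal power series
\begin{equation}\label{eq:gen}
F+\sum_{j\geq1}F_j^Dh^j=\big\langle\E\,e^{X+\sigma Y}\big\rangle.
\end{equation}
At $p_1=p_2=\cdots=0$ the series $\E\,e^{X+\sigma Y}$ reduces to $1$. So
Corollary~\ref{cor:linear} applies to each $F_j^D$ and gives the asserted linear
form.

\subsection{Functional form of the first three terms}
By \eqref{eq:sigma},
\[
e^{\sigma Y}=e^{wY}\big(1-\tfrac14hw^2Y\big)+(\text{a multiple of }h^2w^3),
\]
and $\E$ maps the last term to a multiple of $h^4$. By \eqref{eq:M},
$M''(y)=\big(-h+h^2y^2+O(h^3)\big)M(y)$. Thus, modulo $h^4$,
\[
\E\,e^{\sigma Y}\equiv M(Y)-\frac h4YM''(Y)
\equiv\exp\Big(-\frac h2Y^2+\frac{h^2}4Y+\frac{h^3}{12}Y^3\Big).
\]
Inserting \eqref{eq:XY} gives
\[
\E\,e^{X+\sigma Y}\equiv
\exp\Big(\frac h{60}W_1+\frac{h^2}{560}W_2+\frac{h^3}{4032}W_3\Big),
\]
where
\begin{align*}
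W_1&=6p_5-5tp_3-30p_1^2,\\
W_2&=15p_7-7tp_5-140p_1p_3+140p_1,\\
W_3&=28p_9-9tp_7-252p_1p_5-126p_3^2+252p_3+336p_1^3.
\end{align*}
Comparing coefficients in \eqref{eq:gen}, we find
\begin{equation}\label{eq:FW}
\begin{gathered}
F_1^D=\frac{\av{W_1}}{60},\qquad
F_2^D=\frac{\av{W_2}}{560}+\frac{\av{W_1^2}}{7200},\\[1mm]
F_3^D=\frac{2250\av{W_3}+270\av{W_1W_2}+7\av{W_1^3}}{9072000}.
\end{gathered}
\end{equation}

Factors $p_1$ and $p_3$ are removed by \eqref{eq:p1} and the case $r=0$ of
\eqref{eq:parts}: if $Q$ is a monomial of weight $d$ in the $p_j$, then
\begin{equation}\label{eq:rules}
\av{p_1Q}=-\av{Q}',\qquad\av{p_3Q}=-t\av{Q}'-d\av{Q}.
\end{equation}
Apart from $\av{1}=F$, only six monomials then remain in \eqref{eq:FW}. The case
$r=-1$ of \eqref{eq:parts} gives the auxiliary values $\av{p_2^2}=-2\av{p_1}=2F'$ and
$\av{p_2p_4}=-4\av{p_3}=4tF'$. The cases $r=2,4,6$, combined with \eqref{eq:rules},
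now give in turn
\begin{align*}
\av{p_5}&=\av{tp_3-p_1^2}=-t^2F'-F'',\\[1mm]
\av{p_7}&=\av{tp_5-2p_1p_3-p_2^2}=-(t^3+4)F'-3tF'',\\[1mm]
\av{p_9}&=\av{tp_7-2p_1p_5-2p_2p_4-p_3^2}=-(t^4+20t)F'-6t^2F''-2F''',\\[1mm]
\av{p_5^2}&=\av{(tp_3-p_1^2)p_5-5p_7}\\*
&=(12t^3+22)F'+(t^4+24t)F''+2t^2F'''+F^{(4)},\\[1mm]
\av{p_5p_7}&=\av{(tp_3-p_1^2)p_7-7p_9}\\*
&=(17t^4+174t)F'+(t^5+76t^2)F''+(4t^3+24)F'''+3tF^{(4)},\\[1mm]
\av{p_5^3}&=\av{(tp_3-p_1^2)p_5^2-10p_5p_7}\\*
&=-(326t^4+2032t)F'-(36t^5+1130t^2)F''-(t^6+108t^3+314)F'''\\*
&\qquad-(3t^4+72t)F^{(4)}-3t^2F^{(5)}-F^{(6)}.
\end{align*}
Multiplying out the products of the $W_j$ and applying \eqref{eq:rules} once more,
we obtain
\begin{align*}
\av{W_1}&=-t^2F'-36F'',\\[1mm]
\av{W_2}&=-(8t^3+340)F'-178tF'',\\[1mm]
\av{W_1^2}&=(112t^3+1512)F'+(t^4+1404t)F''+72t^2F'''+1296F^{(4)},\\[1mm]
\av{W_3}&=-(19t^4+1784t)F'-519t^2F''-644F''',\\[1mm]
\av{W_1W_2}&=(521t^4+24856t)F'+(8t^5+10107t^2)F''\\*
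&\qquad+(466t^3+29340)F'''+6408tF^{(4)},\\[1mm]
\av{W_1^3}&=-(14176t^4+477792t)F'-(336t^5+218700t^2)F''\\*
&\qquad-(t^6+16308t^3+501984)F'''-(108t^4+151632t)F^{(4)}\\*
&\qquad-3888t^2F^{(5)}-46656F^{(6)}.
\end{align*}
Substitution into \eqref{eq:FW} yields \eqref{eq:FD}, which are the formulae of
\cite[Thm.~5.1]{B24}. This completes the proof of Thm.~\ref{thm:main}. \qed

\end{document}
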